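# On the Predictions of Higgs Inflation with Unknown UV Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unknown ultraviolet (UV) physics alters the running of the Standard Model couplings below the inflationary scale, and so alters the predictions of Higgs Inflation. We determine analytically what is still predicted when these threshold effects are left free. Assuming slow roll and perturbative running during inflation, we prove an upper bound on the running $\alpha_s$ in terms of $n_s$ and $r$. It holds in the plateau, hilltop and critical regimes and does not depend on reheating. Away from the critical regime, in the metric theory at large non-minimal coupling, we also prove $r\le 3(1-n_s)^2$ and $n_s\le 1-16/(9N+32)$, where $N$ is the number of $e$-folds. The coefficient $16/9$ is within one percent of the best possible. At large $N$ we find the complete set of attainable $(n_s,r,\alpha_s)$. It is a surface, given by a sum rule that contains no Wilson coefficient. The results extend to finite non-minimal coupling and to the Palatini formulation.

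## 1 Introduction

Measurements of the Cosmic Microwave Background (CMB) have begun to put pressure on plateau models of inflation. Combined with Planck and DESI data, the Atacama Cosmology Telescope (ACT) finds $n_s=0.9743\pm0.0034$ and, when a running is allowed, $\alpha_s=0.0062\pm0.0052$ [1]. A combination including SPT-3G gives $n_s=0.9726\pm0.0028$ [2], while BICEP/Keck finds $r<0.036$ [3]. At tree level, Higgs Inflation (HI) [4] predicts $n_s\simeq0.966$ and a small negative running.

Whether such data test HI depends on its UV sensitivity. Burgess, Patil and Trott [5] showed that dimension-six operators modify the Renormalization Group (RG) running of the Standard Model (SM) couplings near the scale $M_p/\xi$, where $\xi$ is the non-minimal coupling. Scanning over order-one Wilson coefficients, they found $n_s$ between $0.885$ and $0.957$, and regarded this spread as an irreducible uncertainty.

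Later work has treated the problem one regime at a time. Fumagalli and Postma [6] showed that the running cancels at leading order in $1/N$ on the plateau, and noted that their expansion fails near a maximum of the potential. Enckell, Enqvist, Räsänen and Tomberg [7] solved the hilltop case at leading order. The critical regime [8], in which the potential has a near-inflection point, has been mapped numerically [9–12]. So has the question of whether SM running can raise $n_s$ to the values now preferred [13].

The work closest to ours is that of Enckell, Enqvist and Nurmi [9]. Scanning over jumps in the quartic and top Yukawa couplings, they observed that $n_s$, $r$ and $\alpha_s$ obey a consistency relation, which they displayed graphically. They also found that large $r$ comes with positive running, and that $\alpha_s\lesssim-0.01$ would falsify the model.

In this paper we eliminate the threshold parameters analytically, in all three regimes at once. This gives inequalities that require no expansion in $1/N$, $1/\xi$ or the size of the thresholds. It also gives the consistency relation in closed form at large $N$.

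### 1.1 UV-independent predictions

The underlying observation is simple. A threshold can give the quartic coupling $\lambda$ and its beta function essentially any values at the inflationary scale. But if the running there is perturbative, the higher RG derivatives of $\lambda$ are smaller than the second. This condition, Eq. (2.4) below, is all we use about the running.

We summarize the results for the metric theory at large $\xi$. Write $\Delta=1-n_s$, $z_+=\max(z,0)$, and

$$
\mathcal A=\frac r3-\frac{\sqrt{3r}}{2}\,\Delta+\frac{3\sqrt3}{16}\,r^{3/2}-\frac r2\,\Delta+\frac{3}{32}\,r^2 . \tag{1.1}
$$

First, for every threshold, including those tuned to criticality,

$$
\alpha_s\le \mathcal A+\frac{\sqrt{2r}}{3}\Big(\Delta-\sqrt{r/3}\Big)_+^{3/2}. \tag{1.2}
$$

For $0.95\le n_s<1$, a positive running therefore requires $r>5\Delta^2$. The ACT central values require $r>0.025$.

Second, if $\lambda$ exceeds its critical value by at least a factor of four during inflation (roughly $\lambda\gtrsim10^{-5}$), then

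$$
\alpha_s\ge\mathcal A-\frac{4}{27}r^2,\qquad r\le3\Delta^2,\qquad n_s\le1-\frac{16}{9N+32}. \tag{1.3}
$$

Third, at leading order in large $N$ the attainable observables are those satisfying

$$
N=\int_0^\infty\frac{ds}{\big(1+\sqrt{r/12}\;s\big)^2\Big[1+\frac12\big(\Delta-\sqrt{r/3}\big)s+\frac14\big(\frac r3-\frac{\sqrt{3r}}2\Delta-\alpha_s\big)s^2\Big]}\,, \tag{1.4}
$$

together with their limit points. The known plateau, hilltop and inflection-point predictions are special cases.

In Section 2 we state the assumptions and derive two identities for the observables. In Section 3 we use them to prove the inequalities, and then discuss the sum rule. We conclude in Section 4. The sum rule is proved in the Appendix.

## 2 Higgs Inflation with Arbitrary Thresholds

### 2.1 The model

We set $M_p=1$. HI adds the coupling $\xi H^\dagger H R$ to the SM and Einstein gravity. With $H^\dagger H=h^2/2$, it is convenient to use

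$$
x=\frac{\xi h^2}{1+\xi h^2}\in(0,1).
$$

The canonical Einstein-frame field $\chi$ then satisfies

$$
\frac{dx}{d\chi}=B\,(1-x),\qquad \frac1{B^2}=\frac{3\sigma}{2}+\frac1{4\xi x}, \tag{2.1}
$$

where $\sigma=1$ in the metric formulation and $\sigma=0$ in the Palatini formulation [14]. We treat $\xi$ as constant in the kinetic term. We will also need

$$
\nu\equiv\frac{d\ln B}{d\ln x}=\frac{1}{2(1+6\sigma\xi x)}\le\frac12,\qquad a\equiv\sigma+\frac1{6\xi}=\frac{2}{3B(1)^2}. \tag{2.2}
$$

The metric theory at large $\xi$ has $\nu=0$, $a=1$ and $B^2=2/3$.

Einstein-frame particle masses are proportional to $\sqrt x$. As in Refs. [5–12], we take the renormalization scale to follow these masses (prescription I of Ref. [15]). The RG-improved potential is then

$$
V=\frac{\lambda(t)}{4\xi^2}\,x^2,\qquad t=\tfrac12\ln x . \tag{2.3}
$$

We regard Eq. (2.3) as the definition of an effective coupling $\lambda(t)$, which includes all loop corrections to the potential. Dots denote $d/dt$.

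### 2.2 RG running above the threshold

Operators that act near $M_p/\xi$ shift the initial conditions for the running in the inflationary regime [5, 16]. We leave $\lambda$ and $\dot\lambda$ completely free. We assume only that, over the inflationary field range,

$$
|\lambda^{(3)}|\le\ddot\lambda,\qquad |\lambda^{(4)}|\le\ddot\lambda . \tag{2.4}
$$

In particular $\ddot\lambda\ge0$. The condition on $\lambda^{(4)}$ is needed only for the sum rule.

Eq. (2.4) holds identically at tree level and for $\lambda$ linear in $t$. It also holds for the form $\lambda=\lambda_0+b\,(t-t_0)^2$ with $b>0$, which is used in studies of critical HI [8, 10, 12].

To see why it should hold more generally, differentiate the one-loop beta functions of the chiral electroweak theory [15, 7], neglecting terms proportional to $\lambda$:

$$
(16\pi^2)^2\ddot\lambda=24y_t^4\Big(8g_3^2+\tfrac32g_2^2+\tfrac{17}{12}g_1^2-3y_t^2\Big)-\tfrac38\Big(39g_2^6+13g_2^4g_1^2-27g_2^2g_1^4-27g_1^6\Big).
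$$

For the representative values $g_1=0.45$ and $g_2=g_3=0.52$, this is positive throughout $0.3\le y_t\le0.9$. At $y_t=0.4$ it gives $\ddot\lambda\simeq5\times10^{-5}$. Each further derivative costs a loop factor of order $0.1$.

The dimension-six terms of Ref. [5] do not spoil this estimate. With the cutoff used there, $h^2/\Lambda^2\simeq1/(36\xi x)$ during inflation. A Wilson coefficient $C$ then contributes about $C\lambda/(576\pi^2\xi x)$ to $\dot\lambda$, which is of order $10^{-9}C$ for $\lambda/\xi\sim10^{-5}$.

These estimates motivate Eq. (2.4), which from here on is a hypothesis. It excludes UV physics that reshapes the potential directly at inflationary field values. Some such restriction is unavoidable, since otherwise $V$ is an arbitrary function.

Define

$$
\ell_n=\frac1\lambda\frac{d^n\lambda}{d(\ln x)^n}=\frac{\lambda^{(n)}}{2^n\lambda},\qquad\text{so that}\qquad |\ell_3|\le\frac{\ell_2}2,\quad|\ell_4|\le\frac{\ell_2}4 . \tag{2.5}
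$$

Eq. (2.9) below shows that a stationary inflection point requires $\ell_2=4$. We call the running *non-critical* when

$$
\ell_2\le1,\qquad\text{that is,}\qquad\lambda\ge\ddot\lambda/4 . \tag{2.6}
$$

This does not restrict $\dot\lambda/\lambda$, so it allows both plateaus and hilltops.

### 2.3 The observables

Let primes denote $d/d\chi$, and set $p=V'/V$ and $\eta=V''/V$. We assume $V>0$ and $p>0$ from horizon exit until inflation ends, at $p^2=2$. Throughout, the observables are defined by the lowest-order slow-roll formulae:

$$
r=8p^2,\qquad\Delta=3p^2-2\eta,\qquad dN=\frac{d\chi}{p},\qquad\alpha_s=\frac{d\Delta}{dN}=8p^2\eta-6p^4-2p\frac{V'''}V . \tag{2.7}
$$

Introduce

$$
\omega=(\ln x)'=\frac{B(1-x)}x,\qquad v=\frac{d\ln V}{d\ln x}=2+\ell_1,\qquad E=Bp ,
$$

so that $p=v\omega$. Note that $E$ is independent of the running once $r$ and $B$ are given. In the metric theory at large $\xi$ it is $\sqrt{r/12}$.

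Eqs. (2.1) and (2.2) give $B'=\nu B\omega$ and $\nu'=-\nu(1-2\nu)\omega$. Hence

$$
\omega'+B\omega=-(1-\nu)\omega^2,\qquad\omega''+3B\omega'+2B^2\omega=-\nu B\omega^2+(2-5\nu+4\nu^2)\omega^3 . \tag{2.8}
$$

The second and third derivatives of $V$ with respect to $\ln x$, divided by $V$, are

$$
T_2=4v-4+\ell_2,\qquad T_3=12v-16+6\ell_2+\ell_3 .
$$

Using $\eta=\omega^2T_2+\omega'v$, we obtain the first identity,

$$
\Delta=2E+3p^2-2(3+\nu)\,p\omega+2(4-\ell_2)\,\omega^2 . \tag{2.9}
$$

Next consider $\Pi\equiv(V'''+3BV''+2B^2V')/V$. For constant $B$ this combination annihilates $1$, $e^{-B\chi}$ and $e^{-2B\chi}$, so it removes the first three terms of the large-field expansion of $V$, whatever their coefficients. The chain rule gives

$$
\Pi=\omega^3T_3+3\omega(\omega'+B\omega)T_2+(\omega''+3B\omega'+2B^2\omega)v,
$$

and so, by Eq. (2.8),

$$
\Pi=\big[\ell_3+3(1+\nu)\ell_2-4-12\nu\big]\omega^3+(2+7\nu+4\nu^2)\,p\omega^2-\nu E\omega . \tag{2.10}
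$$

Eliminating $V'''$ and $\eta$ from Eq. (2.7) gives the second identity,

$$
\alpha_s=\mathcal A-2p\,\Pi,\qquad\mathcal A\equiv4E^2-3E\Delta+9Ep^2-4p^2\Delta+6p^4 . \tag{2.11}
$$

For $E=\sqrt{r/12}$, this $\mathcal A$ is the function in Eq. (1.1).

As a check, take the metric theory at tree level and large $\xi$. Then $p=2\omega$ and $\Pi=0$, so $\Delta=2E+2p^2$ and $\alpha_s=-2E^2-5Ep^2-2p^4$. Both agree with direct differentiation of $V\propto(1-e^{-\sqrt{2/3}\,\chi})^2$.

## 3 Predictions, Local and Integrated

We first derive the bounds that involve only the potential at horizon exit, and then those that involve $N$. In Sections 3.1 and 3.2, $\xi>0$ is arbitrary and both formulations are allowed, except where we specialize.

### 3.1 Bounds at horizon exit

*Arbitrary thresholds*

To bound $\alpha_s$ from above we need an upper bound on $-\Pi$. Using $\ell_3\ge-\ell_2/2$ in Eq. (2.10),

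$$
-\Pi\le\omega^3K+p\,(\nu B\omega-\omega^2),\qquad K=4+12\nu-\big(\tfrac52+3\nu\big)\ell_2-(1+7\nu+4\nu^2)v .
$$

The second term is at most $p\nu^2B^2/4$. In the first, we trade $\ell_2$ for the tilt. By Eq. (2.9),

$$
S\equiv\frac{\Delta-2E}{\omega^2}=3v^2-2(3+\nu)v+2(4-\ell_2),
$$

and therefore

$$
K=\frac{5+6\nu}{4}\,S-6+\frac{13+9\nu-2\nu^2}{2}\,v-\frac{3(5+6\nu)}4\,v^2 .
$$

Maximizing over $v$, the last two terms sum to at most $(13+9\nu)^2/[12(5+6\nu)]$. This is below $10/3$ for $0\le\nu\le\frac12$. Hence

$$
K\le2S_+-\tfrac83\le\tfrac23S_+^{3/2},
$$

where the last step is the inequality $(z-2)^2(z+1)\ge0$ with $z=S_+^{1/2}$. The unknown $\omega$ now cancels from the bound on $\omega^3K$, leaving

$$
\boxed{\;\alpha_s\le\mathcal A+\tfrac12\nu^2E^2+\tfrac43\,p\,(\Delta-2E)_+^{3/2}\;} \tag{3.1}
$$

This is the general form of Eq. (1.2). No upper limit on $\ell_2$ was used, so the critical regime is included. Nothing about the evolution after horizon exit was used either.

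To see what this implies, take the metric theory with $\xi x\ge3/2$, so that $\nu\le1/20$ and $3/5\le B^2\le2/3$. Suppose $0<\Delta\le0.05$ and $r\le5\Delta^2$. Then $E\le0.646\,\Delta$, $9p^2\le0.282\,\Delta$ and $6p^4\le4p^2\Delta$. Eq. (3.1) gives

$$
\frac{\alpha_s}{E}\le4.002\,E+0.39\,(\Delta-2E)_+-2.718\,\Delta .
$$

The right side increases with $E$ and is negative at $E=0.646\,\Delta$. We conclude that

$$
\alpha_s\ge0\quad\Longrightarrow\quad r>5(1-n_s)^2 . \tag{3.2}
$$

For $n_s=0.974$ and large $\xi$, the bound (3.1) takes the following values.

| $r$ | $0.010$ | $0.025$ | $0.036$ |
|---|---|---|---|
| upper bound on $\alpha_s$ | $0.0013$ | $0.0058$ | $0.0096$ |

A running at the ACT central value would thus require tensor modes close to the present limit.

*Non-critical thresholds*

Now let $\ell_2\le1$. In Eq. (2.10) use $\ell_3\le\ell_2/2$ and $4\nu^2\le2\nu$, and drop the last term. Maximizing over $\omega$ gives

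$$
\Pi\le(2+9\nu)\,p\omega^2-\big(\tfrac12+9\nu\big)\omega^3\le\frac4{27}\frac{(2+9\nu)^3}{(\frac12+9\nu)^2}\,p^3\le\frac{128}{27}\,p^3 . \tag{3.3}
$$

The last step holds because $32(\frac12+z)^2-(2+z)^3=z(20+26z-z^2)$ is non-negative for $z=9\nu\in[0,\frac92]$. Eq. (2.11) then gives

$$
\boxed{\;\alpha_s\ge\mathcal A-\tfrac4{27}\,r^2\;} \tag{3.4}
$$

There is also a bound on $r$. The function $B(x)$ is concave, since $x^2\,d^2B/dx^2=\nu(3\nu-2)B\le0$. It therefore lies below its tangent, and

$$
B\le B(1)\le B+\nu\omega . \tag{3.5}
$$

Eq. (2.9), with $\ell_2\le1$ and $\nu\le\frac12$, now gives

$$
\Delta\ge2B(1)\,p+3p^2-8p\omega+6\omega^2 .
$$

The quadratic form is positive definite. So the spectrum is red, $\Delta>0$, and

$$
\boxed{\;r\le3a\,(1-n_s)^2\;} \tag{3.6}
$$

The tree-level attractor relation $r=3a(1-n_s)^2$, valid at large $N$ [17], thus survives as an inequality, and its constant cannot be improved.

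In the metric theory at large $\xi$, the last term of Eq. (3.1) is largest at $E=\Delta/5$. Combining the three bounds,

$$
-\tfrac43\,\Delta^4\le\alpha_s-\mathcal A\le0.16\,\Delta^{5/2} . \tag{3.7}
$$

For $n_s=0.965$ this window is about $4\times10^{-5}$ wide. Non-critical thresholds can move $n_s$ and $r$, but once these are given the running is fixed.

### 3.2 A ceiling on the spectral index

Suppose Eq. (2.6) holds throughout the last $N$ $e$-folds. We can then integrate Eq. (3.3) along the trajectory. The useful variable is

$$
D=\Delta+5p^2>0 .
$$

Eq. (2.7) gives $dp^2/dN=p^2(p^2-\Delta)$. Together with Eq. (2.11), this yields

$$
\frac{dD}{dN}=4E^2-3ED+24Ep^2-9p^2D+56p^4-2p\Pi .
$$

Completing the square,

$$
\frac{dD}{dN}+\frac9{16}D^2=\Big(\frac34D-2E-6p^2\Big)^2+20p^4-2p\,\Pi\ \ge\ 0, \tag{3.8}
$$

since $2p\Pi\le\frac{256}{27}p^4$ by Eq. (3.3). Thus $d(1/D)/dN\le9/16$. At the end of inflation $D\ge5p^2=10$, so

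$$
\frac1D\le\frac{9N}{16}+\frac1{10}.
$$

Finally, Eq. (3.6) gives $1/\Delta-1/D\le5p^2/\Delta^2\le15a/8$. Adding these two inequalities,

$$
\boxed{\;n_s\le1-\frac{16}{9N+2+30a}\;} \tag{3.9}
$$

For $a=1$ this gives $n_s\le0.968$ at $N=52$, and $n_s<0.971$ at $N=57$. Reaching the central values of Refs. [2] and [1] would require $N>61$ and $N>65$ respectively. Present errors are too large for this to exclude the model. But if those central values are confirmed, no non-critical threshold can account for them with the usual $N\simeq52$–$58$ [5, 7, 13].

### 3.3 The sum rule

We now ask which values are actually attained. Define the combinations of observables

$$
\bar E=\sqrt{\frac r{12a}},\qquad\bar F=\frac\Delta2-\bar E,\qquad\bar G=\bar E^2-\frac34\bar E\Delta-\frac{\alpha_s}4,
$$

and the function

$$
I(e,f,g)=\int_0^\infty\frac{ds}{(1+es)^2\,(1+fs+gs^2)} . \tag{3.10}
$$

Let $\Sigma$ consist of two pieces:

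- the surface $I(e,f,g)=1$, with $e,g\ge0$ and $1+fs+gs^2>0$ for all $s\ge0$;
- the ray $f=g=0$, $e>1$, which lies in the closure of that surface.

Consider any sequence of models obeying Eq. (2.4), with $\xi\ge1$, in which inflation ends at $x\ge x_0$ for some fixed $x_0\in(0,\frac14]$. Let $N\to\infty$ with $N\Delta$ and $N\bar E$ bounded. The thresholds may depend on $N$ in any way, so finely tuned cases are included. We prove the following in the Appendix.

*The triple $(N\bar E,N\bar F,N^2\bar G)$ stays bounded, and all its limit points lie in $\Sigma$. Every point of $\Sigma$ is the limit of some such sequence. If $\ell_2$ stays below a constant smaller than 4 throughout inflation, the possible limit points are exactly those with $g=0$ and $I=1$.*

Rescaling $s$ turns $I=1$ into Eq. (1.4). Unlike the inequalities above, this result is asymptotic. In the critical regime its derivation drops terms of relative order $N^{-1/3}$, so it is only approximate at realistic $N$.

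*Non-critical thresholds*

For $g=0$, all dependence on the thresholds reduces to the single number $\varrho=f/e\ge0$. Evaluating the integral gives a curve:

$$
e=\frac{1-\varrho+\varrho\ln\varrho}{(1-\varrho)^2},\qquad1-n_s=\frac{2(1+\varrho)e}{N},\qquad r=\frac{12a\,e^2}{N^2},\qquad\alpha_s=-\frac{2(1+3\varrho)e^2}{N^2}. \tag{3.11}
$$

| $\varrho$ | $0$ | $2/9$ | $1$ | $3$ | $10$ |
|---|---|---|---|---|---|
| $N(1-n_s)$ | $2$ | $1.792$ | $2$ | $2.59$ | $3.81$ |
| $N^2r/a$ | $12$ | $6.45$ | $3$ | $1.26$ | $0.36$ |

The endpoint $\varrho=0$ is the plateau result of Ref. [6]. The branch $\varrho\ge1$ reproduces the hilltop solution of Ref. [7], with $\varrho=\delta/(\delta-\delta_0)$ in the notation used there.

On the arc between them, $1+\dot\lambda/4\lambda$ is of order $\sqrt{a/N}$, and the cancellation found in Ref. [6] fails at leading order. Here thresholds *raise* $n_s$ while lowering $r$. The entry at $\varrho=2/9$ shows that the coefficient $16/9\simeq1.778$ in Eq. (3.9) cannot be increased beyond $1.793$.

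The curve extends without limit to the red, but only by about $0.2/N$ to the blue. This is consistent with the lopsided spread found in Ref. [5]. The ends of that scan are $(n_s,r)=(0.957,10^{-3})$ and $(0.885,3\times10^{-5})$, and both give $I(\bar E,\bar F,0)\simeq49$. They therefore lie on a common curve of the form (3.11). This value is 15% below the $N=57.7$ used there, an offset we have not traced.

*Critical thresholds*

Points with $g>0$ require $\ell_2\to4$. The edge $e=0$ is ordinary inflection-point inflation [18]. The ray $f=g=0$ describes horizon exit on the plateau, followed by extra $e$-folds at a later feature, as studied for $\alpha$-attractors in Ref. [19]. The surface $\Sigma$ joins these limits to the curve (3.11).

The sum rule also bounds the running from below. Let $n_s\le1$, so that $e+f\ge0$. The limit of $-N^2\alpha_s$ is $c=2e^2+6ef+4g$, and

$$
(1+es)^2(1+fs+gs^2)-\Big(1+\frac c4s^2\Big)=(2e+f)s+\tfrac12e(e+f)s^2+e(ef+2g)s^3+e^2gs^4 .
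$$

If $ef+2g>0$, every term on the right is non-negative. For $c>0$ we then have $1=I\le\pi/\sqrt c$. If instead $ef+2g\le0$, which includes the ray, then $c\le2e^2+4ef\le2(e+f)^2$. So at leading order in large $N$, for all thresholds,

$$
\alpha_s\ge-\max\Big\{\frac{\pi^2}{N^2},\ \frac{(1-n_s)^2}2\Big\}. \tag{3.12}
$$

The first value is attained at $(e,f,g)=(0,0,\pi^2/4)$, and the second on the ray. For $N=57$ and the observed tilt, this floor is $-0.003$. It should be compared with the falsification level of $-0.01$ quoted in Ref. [9].

## 4 Conclusions

Unknown thresholds prevent HI from predicting a single point in the $(n_s,r)$ plane, as Ref. [5] pointed out. We have shown how much predictiveness remains. At large $N$ the observables $(n_s,r,\alpha_s)$ fill one explicit surface, which reduces to one curve away from criticality. At finite $N$ and $\xi$, they obey Eq. (3.1) in every regime, and Eqs. (3.4), (3.6) and (3.9) in the non-critical one.

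This gives two tests that need no knowledge of the Wilson coefficients. A spectral index above the ceiling (3.9) would force $\lambda$ below $\ddot\lambda/4\sim10^{-5}$ somewhere during inflation. In the metric theory, a positive running together with $r\le5(1-n_s)^2$ would exclude the critical regime as well.

These statements concern the lowest-order slow-roll observables, and higher-order corrections should be included in a precision comparison with data. They also rely on Eq. (2.4). They do not cover Jordan-frame renormalization (prescription II), or threshold corrections that vary rapidly within the inflationary field range, such as some of those in Ref. [10]. An observed violation of Eq. (3.1) would indicate that, if the Higgs is a slowly rolling inflaton, new physics acts during inflation itself.

## A Derivation of the sum rule

### An exact expression for N

A star denotes horizon exit. In this Appendix $E$, $F$, $G$ and $\kappa$ are always evaluated there. Set

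$$
\kappa=p_*\omega_*,\qquad\tau=\ln(x_*/x)=\kappa s,\qquad\Gamma=\lambda v .
$$

By Eq. (2.5),

$$
\Gamma_{\tau\tau}=\lambda(2\ell_2+\ell_3)\ge\tfrac32\lambda\ell_2,\qquad|\Gamma_{\tau\tau\tau}|=\lambda|2\ell_3+\ell_4|\le\tfrac54\lambda\ell_2\le\Gamma_{\tau\tau}.
$$

So $\Gamma_{\tau\tau}$ stays within a factor $e^{\pm\tau}$ of its initial value. Taylor's theorem then gives

$$
\frac\Gamma{\Gamma_*}=1+Fs+\rho_2\,Gs^2,\qquad e^{-\tau}\le\rho_2\le e^\tau,
$$

where

$$
F=(4-\ell_{2*})\,\omega_*^2-2\kappa,\qquad G=\tfrac12\kappa\,\omega_*^2\,(2\ell_2+\ell_3)_*\ge0 . \tag{A.1}
$$

Similarly,

$$
\frac{1-x}{1-x_*}=1+\rho_1Es,\qquad\rho_1=\frac{1-e^{-\tau}}\tau\in[e^{-\tau},1].
$$

Now $N=\int d\tau/(\omega p)$, and $\omega p\propto B^2(1-x)^2\,\Gamma/V$. Hence

$$
N=\int_0^{s_e}\frac{V}{V_*}\,\frac{B_*^2}{B^2}\;\frac{ds}{(1+\rho_1Es)^2\,(1+Fs+\rho_2Gs^2)}, \tag{A.2}
$$

where $s_e$ marks the end of inflation. We have $V\le V_*$ and $B_*^2/B^2\le e^\tau\le1/x_0$. The integrand is therefore at most

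$$
\frac{1}{x_0\,(1+x_0Es)^2\,(1+Fs+x_0Gs^2)} \tag{A.3}
$$

wherever the last factor is positive.

In these variables, the identities (2.9) and (2.11) at horizon exit read

$$
\begin{aligned}
\Delta&=2(E+F)+3p_*^2-2(1+\nu_*)\kappa,\\
\alpha_s&=\mathcal A-4G+2\kappa\big[(1+3\nu_*)F+\nu_*E-\nu_*(1+4\nu_*)\kappa\big].
\end{aligned} \tag{A.4}
$$

### Scaling at large N

By assumption, $E\le\bar E=O(1/N)$. Since $\xi x\ge x_0$, the function $B$ is bounded below, so $p_*=O(1/N)$. Also $\kappa=E(1-x_*)/x_*=O(1/N)$. Eq. (A.4) then gives $F=O(1/N)$.

If $x_0G>F^2$, then $1+Fs+x_0Gs^2\ge\frac12(1+x_0Gs^2)$, and Eqs. (A.2) and (A.3) give $N\le\pi/(x_0\sqrt{x_0G})$. Whether or not $x_0G>F^2$, it follows that $G=O(N^{-2})$.

Eq. (A.1) gives $G\ge\frac34\kappa\omega_*^2\ell_{2*}$, and so

$$
4\kappa\omega_*^2=\kappa\omega_*^2\ell_{2*}+\kappa(F+2\kappa)=O(N^{-2}).
$$

Therefore $\kappa^3=p_*^2\,\kappa\omega_*^2=O(N^{-4})$, which improves the estimate of $\kappa$ to $O(N^{-4/3})$. Eqs. (3.5) and (A.4) now give

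$$
\bar E-E=O(N^{-4/3}),\qquad\bar F-F=O(N^{-4/3}),\qquad\bar G-G=O(N^{-7/3}).
$$

So $(N\bar E,N\bar F,N^2\bar G)$ is bounded and has the same limit points as $(NE,NF,N^2G)$. Pass to a subsequence converging to $(e,f,g)$, with $e,g\ge0$.

### The limit of the integral

Fix $L>0$ and consider $s\le\min(s_e,LN)$. Here $\tau\to0$ uniformly, so $\rho_1$, $\rho_2$ and $B/B_*$ tend to 1. Also

$$
\frac{d}{ds}\frac V{V_*}=-p_*^2\,\frac{x^2}{x_*^2}\,\frac\Gamma{\Gamma_*}=O(N^{-2}),
$$

so $V/V_*\to1$. It follows that $p/p_*$ is bounded, and hence $p\to0$ on this range. Inflation cannot have ended there, so $s_e/N\to\infty$.

The polynomial $1+fs+gs^2$ is non-negative for $s\ge0$, being a limit of $\Gamma/\Gamma_*>0$. Rescale $s\to Ns$ in Eq. (A.2). Fatou's lemma gives $I(e,f,g)\le1$. In particular the polynomial has no zero on $s\ge0$, since $I$ would then diverge.

The integrand therefore converges uniformly on bounded intervals. We obtain $I=1$ whenever its tail is uniformly integrable. There are three cases.

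- If $g>0$, Eq. (A.3) bounds the tail by a constant times $s^{-2}$. So $I=1$.
- If $g=0$ and $f\ne0$, positivity forces $f>0$ and finiteness of $I$ forces $e>0$. Eq. (A.3) again gives an $s^{-2}$ bound, so $I=1$.
- If $f=g=0$, then $I=1/e\le1$. The point either has $I=1$ or lies on the ray.

Every limit point thus lies in $\Sigma$.

Now suppose $\ell_2\le\gamma^2$ throughout inflation, with $0<\gamma<2$ fixed. Eq. (A.1) gives $\omega_*^2=O(1/N)$ and $G=O(N^{-5/2})$. So $g=0$, and hence $e>0$. Moreover,

$$
\frac{dv}{d\tau}=(v-2)^2-\ell_2
$$

is positive outside $[2-\gamma,2+\gamma]$, which implies $v\ge v_*(2-\gamma)/(2+\gamma)$. The integrand of Eq. (A.2) equals $(\omega_*/\omega)^2\,v_*/v$, and $\omega/\omega_*\ge1+x_0Es$. Its tail is therefore uniformly integrable even when $f=0$, and $I=1$.

### Attainability

Fix $\xi\ge1$ and either formulation. Take a point with $I=1$, $e>0$ and $g>0$. For large $n$, choose $x_*$ and a coupling $\lambda$ quadratic in $t$ such that

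$$
E=\frac en,\qquad4p_*\omega_*^3=\frac g{n^2},\qquad F=\frac fn .
$$

The first two conditions fix $x_*$ and $\ell_{1*}$, with $\omega_*\sim n^{-1/3}$ and $\ell_{1*}\to-2$. The third fixes $\ell_{2*}\to4$. Thus Eq. (2.4) holds, $n^2G\to g$, and

$$
\lambda/\lambda_*\to1+2\tau+2\tau^2 .
$$

For a point with $I=1$, $g=0$ and $f>0$, take instead $\lambda$ linear in $t$, with $E=e/n$ and $F=f/n$. Then $\ell_2=0$, $\omega_*\sim n^{-1/2}$ and $\lambda/\lambda_*\to1+2\tau$. The point $(1,0,0)$ is attained at tree level.

In both constructions $\rho_2=1$, so $\Gamma>0$ for large $n$. Both limiting potentials have $p>1.9$ at $x=1/4$, so inflation ends at $x>1/4$. The convergence argument above, with $n$ in place of $N$, gives $N/n\to I=1$. The point is therefore attained.

The set of attainable limits is closed, by a diagonal argument, so it remains to approximate the other points of $\Sigma$. Points with $e=0$ have $g>0$. They are limits of points with $e>0$ and $I=1$, because $I$ is continuous there and obeys $I(ze,zf,z^2g)=I(e,f,g)/z$.

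For a point on the ray, fix $e>1$ and let $f\to0^-$. As $g$ increases from $f^2/4$ to $|f|$, the integral $I$ decreases continuously from infinity to a value tending to $1/e<1$. So $I=1$ for some $g\le|f|$, and these points converge to $(e,0,0)$. This completes the proof.

## References

[1] T. Louis et al. (ACT), arXiv:2503.14452; E. Calabrese et al. (ACT), arXiv:2503.14454.

[2] E. Camphuis et al. (SPT-3G), Phys. Rev. D 113 (2026) 083504, arXiv:2506.20707.

[3] BICEP/Keck Collaboration, arXiv:2110.00483.

[4] F. Bezrukov and M. Shaposhnikov, *The Standard Model Higgs boson as the inflaton*, arXiv:0710.3755.

[5] C. P. Burgess, S. P. Patil and M. Trott, *On the predictiveness of single-field inflationary models*, arXiv:1402.1476.

[6] J. Fumagalli and M. Postma, *UV (in)sensitivity of Higgs inflation*, arXiv:1602.07234; see also J. Fumagalli, arXiv:1611.04997.

[7] V.-M. Enckell, K. Enqvist, S. Räsänen and E. Tomberg, *Higgs inflation at the hilltop*, arXiv:1802.09299.

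[8] F. Bezrukov and M. Shaposhnikov, arXiv:1403.6078; Y. Hamada, H. Kawai, K. Oda and S. C. Park, arXiv:1403.5043.

[9] V.-M. Enckell, K. Enqvist and S. Nurmi, *Observational signatures of Higgs inflation*, arXiv:1603.07572.

[10] F. Bezrukov, M. Pauly and J. Rubio, *On the robustness of the primordial power spectrum in renormalized Higgs inflation*, arXiv:1706.05007.

[11] S. Räsänen and P. Wahlman, arXiv:1709.07853; V.-M. Enckell, S. Nurmi, S. Räsänen and E. Tomberg, arXiv:2012.03660.

[12] S. R. Geller, S. Gutierrez-Lara, D. I. Kaiser and T. Steingasser, *Revisiting critical Higgs inflation: electroweak couplings, CMB observables, and perturbative unitarity*, arXiv:2610.17211.

[13] J. McDonald, *The scalar spectral index of Standard Model Higgs inflation*, arXiv:2612.15398.

[14] F. Bauer and D. A. Demir, arXiv:0803.2664.

[15] F. Bezrukov and M. Shaposhnikov, JHEP 07 (2009) 089, arXiv:0904.1537.

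[16] F. Bezrukov, J. Rubio and M. Shaposhnikov, arXiv:1412.3811.

[17] R. Kallosh, A. Linde and D. Roest, *Superconformal inflationary α-attractors*, arXiv:1311.0472.

[18] J. C. Bueno Sánchez, K. Dimopoulos and D. H. Lyth, arXiv:hep-ph/0608299; D. Baumann, A. Dymarsky, I. R. Klebanov and L. McAllister, arXiv:0706.0360.

[19] L. Iacconi, H. Assadullahi, M. Fasiello and D. Wands, *Revisiting small-scale fluctuations in α-attractor models of inflation*, arXiv:2112.05092.
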